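\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bP}{\mathbf P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Stability of the Maxwellian under perturbations of infinite energy]
{Stability of the Maxwellian for the cutoff Boltzmann equation in the whole space under perturbations of infinite energy}
\author{Claude}
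\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of the Boltzmann equation near a global Maxwellian with polynomial velocity tails has so far required the perturbation to have finite energy. We remove this requirement in the whole space. For cutoff kernels with $-3<\gamma<1$, the Maxwellian is asymptotically stable under small, spatially localized perturbations that decay like $|v|^{-m}$, where $m>m_*(\gamma)$ and $m_*(\gamma)<5$. For $-2\le\gamma\le0$ we obtain $m_*=3+\gamma$, the whole range in which the collision frequency is finite. For every soft potential the perturbation may also have infinite mass. The proof combines pointwise bounds on the space-time Fourier transform, a supersolution built from velocity averaging, and a transversality estimate for collisions between fast particles.
\end{abstract}

\keywords{Boltzmann equation, polynomial tails, infinite energy, asymptotic stability}
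\subjclass[2020]{35Q20, 35B35, 76P05}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem}
This paper concerns the Cauchy problem
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),\qquad x,v\in\R^3 .
\end{equation}
We write the collision operator in the symmetric form $Q(F,G)=Q^+(F,G)-\frac12(F\Lambda G+G\Lambda F)$, with
\[
Q^+(F,G)=\int_{\R^3\times\mathbb S^2}|v-v_*|^\gamma b(\cos\theta)F(v_*')G(v')\dd\sigma\dd v_*,
\qquad
\Lambda F=\int_{\R^3}|v-v_*|^\gamma F(v_*)\dd v_*,
\]
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v',\qquad \cos\theta=\sigma\cdot\frac{v-v_*}{|v-v_*|}.
\]
We assume $-3<\gamma<1$ and Grad's cutoff condition, which in these variables reads $0<b\le C$. After symmetrizing $b$ and rescaling $(t,x)$, we may suppose that $b$ is even and $\int_{\mathbb S^2}b\dd\sigma=1$. Then $Q^+$ is symmetric.

The stability of the Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ was first proved for perturbations with Gaussian decay in $v$. We refer to Ukai \cite{Ukai} and Guo \cite{Guo03} for the torus, and to \cite{Guo04,LYY,UY} for the whole space.

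Polynomial weights were used by Arkeryd--Esposito--Pulvirenti \cite{AEP}. For hard spheres on the torus, Gualdani--Mischler--Mouhot \cite{GMM} reached the space $L^1_vL^\infty_x(\br v^k)$ for every $k>2$, that is, slightly more than finite energy. Briant--Guo \cite{BG} treated bounded domains, and Cao \cite{Cao} treated all $-3<\gamma\le1$ on the torus. In the whole space, Duan--Li--Liu \cite{DLL} proved stability for $-3<\gamma\le1$ when $\br v^m(F_0-\mu)$ is small in $L^\infty_v(L^1_x\cap L^\infty_x)$ and $m$ is sufficiently large. See also \cite{LWW} for the pointwise structure in the case of hard spheres, and \cite{CG} for kernels without cutoff.

One may ask how slowly the perturbation is allowed to decay. A tail $\br v^{-m}$ has
\[
\text{finite energy if }m>5,\qquad\text{finite mass if }m>3,\qquad\text{finite collision frequency if }m>3+\gamma .
\]
To our knowledge, all stability results for $\mu$ assume finite energy, and without spatial localization they must. Indeed, let $3<m\le5$ and consider the homogeneous datum $\mu+\epsilon\br v^{-m}\mathbf 1_{|v|\le R}$. For hard potentials it relaxes to the Maxwellian with the same moments \cite{Ark}, whose temperature tends to infinity with $R$. For Maxwell molecules, homogeneous solutions of infinite energy exist \cite{BC,CK}, but their mass escapes to infinite velocity \cite{CGR}. Dispersion controls the collisions near vacuum \cite{IS,Tos}. Near $\mu$, however, every fast particle eventually collides and gives its energy to the gas.

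We show that in the whole space $\mu$ is nevertheless stable well below $m=5$. For $-2\le\gamma\le0$ it is stable down to the last of the three thresholds.

\subsection{Reformulation}
We use Caflisch's decomposition \cite{Caf}, in a form close to that of \cite{DLL}. Set
\[
\nu=\Lambda\mu\sim\br v^\gamma,\qquad \cK g=2Q^+(\mu,g),\qquad \chi=\mathbf 1_{|v|>M},
\]
where $M$ is a large constant, and
\[
Lh=-2\mu^{-\frac12}Q(\mu,\mu^{\frac12}h)=\nu h-Kh,\qquad
\Gamma(h_1,h_2)=\mu^{-\frac12}Q(\mu^{\frac12}h_1,\mu^{\frac12}h_2).
\]
Let $f_0=F_0-\mu$. Then $F=\mu+g+\mu^{1/2}h$ solves \eqref{BE} if
\begin{align}
(\partial_t+v\cdot\nabla_x+\nu)g&=\chi\cK g+Q(g,g)+2Q(g,\mu^{\frac12}h),& g|_{t=0}&=f_0,\label{g-eq}\\
(\partial_t+v\cdot\nabla_x+L)h&=\mathcal Ag+\Gamma(h,h),& h|_{t=0}&=0,\label{h-eq}
\end{align}
where
\[
\mathcal Ag=\mu^{-\frac12}(1-\chi)\cK g-\mu^{\frac12}\Lambda g .
\]
We call $g$ the tail and $h$ the Gaussian part. Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\mathcal N=\ker L=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\mu^{1/2}$, and let $\bP^\perp=I-\bP$. Then $\bP\Gamma=0$.

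A mild solution of \eqref{BE} is a function that satisfies the equation integrated along the lines $x+tv$. We write $\|f\|_{L^\infty_m}=\|\br v^mf\|_{L^\infty_{x,v}}$, and we measure the data by
\[
[f_0]_m=\sup_{\xi,v}\ \br\xi^4\br v^m|\hat f_0(\xi,v)|\ \lesssim\ \sup_v\ \br v^m\|f_0(\cdot,v)\|_{W^{4,1}(\R^3)} .
\]

\subsection{Main result}
Let $\gamma_-=\max\{-\gamma,0\}$ and
\[
m_*(\gamma)=\begin{cases}
3+2\gamma,&0<\gamma<1,\\
3+\gamma,&-2\le\gamma\le0,\\
\max\{1,\gamma(\gamma+2)\},&-3<\gamma<-2.
\end{cases}
\]

\begin{theorem}\label{thm}
Let $-3<\gamma<1$ and $m_*(\gamma)<m\le5$. There are $\epsilon_0,\beta,C>0$ with the following property. If $F_0=\mu+f_0\ge0$ and $[f_0]_m\le\epsilon_0$, then \eqref{BE} has a global mild solution $F\ge0$, and
\begin{equation}\label{main}
|F(t,x,v)-\mu(v)|\le C\,[f_0]_m\,\br v^{-m}\big(1+\br v^{-\gamma_-}t\big)^{-\beta}.
\end{equation}
The map $f_0\mapsto F$ is Lipschitz from the norm $[\,\cdot\,]_m$ to $L^\infty(0,\infty;L^\infty_m)$. Moreover:
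\begin{enumerate}
\item[(i)] If $\gamma\le0$, then $F$ is the only mild solution in $L^\infty_{\rm loc}([0,\infty);L^\infty_m)$.
\item[(ii)] If $\gamma>0$, then the solutions with data $\mu+\mathbf 1_{|v|\le R}f_0$ lie in $L^\infty(0,\infty;L^\infty_8)$ and converge uniformly to $F$ as $R\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $f_0=\epsilon\psi(x)\br v^{-m}$ with $0\le\psi\in C_c^\infty(\R^3)$. Its energy density is infinite wherever $\psi>0$. For every $\gamma<0$ we have $m_*<3$, so its mass density may be infinite as well. If $m\le3+\gamma$, then $\Lambda F_0=\infty$ wherever $\psi>0$. Thus, for $-2\le\gamma\le0$, the exponent $m_*$ cannot be lowered without leaving the domain of the collision operator.
\end{remark}

\begin{remark}
We do not claim that $m_*$ is optimal for the other values of $\gamma$, nor that $\beta$ is optimal. For $\gamma>0$ we do not claim uniqueness in $L^\infty_m$. Unlike \cite{DLL}, we ask for some regularity of the data in $x$.
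\end{remark}

\subsection{Strategy of the proof}
The discussion in this subsection is heuristic.

\subsubsection{The energy barrier}
In \cite{DLL}, the term $\chi\cK g$ is absorbed by $\nu g$ in a polynomially weighted space. As $|v|\to\infty$, the ratio $\cK\br\cdot^{-a}/(\nu\br v^{-a})$ tends to
\begin{equation}\label{kappa}
\kappa_a=2\int_{\mathbb S^2}b(\cos\theta)\cos^{a-\gamma-3}(\theta/2)\dd\sigma,
\end{equation}
and $\kappa_a<1$ exactly when $a>5+\gamma$. For data of size $\br v^{-m}$, the time integral of the uncollided part has size $\br v^{-m-\gamma}$. So absorption controls the total effect of the tail only if $m>5$. This restriction expresses the conservation of energy.

\subsubsection{Crossing the barrier}
We take the Fourier transform in $(t,x)$. The damped transport operator becomes multiplication by
\[
D=D(\tau,\xi,v)=\nu(v)+\ii(\tau+v\cdot\xi).
\]
Norms in $t$ or $\tau$ are taken at fixed velocity, so that the factor $\nu^{-1}$ produced by the damping costs no velocity weight. Lei--Wei--Yang--Zhao \cite{LWYZ} use this device on dyadic velocity shells. They also exchange time weights for powers of $\nu^{-1}$, as we do in Section~\ref{sec:decay}. Here we exploit the imaginary part of $D$ as well, in three steps.

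\emph{(i) A supersolution for the tail.} A particle of speed $V$ has mean free path $V^{1-\gamma}$, and its energy is spread over that distance. At frequency $\xi$, only the speeds below
\[
W(\xi)=\max\{1,|\xi|^{-1/(1-\gamma)}\}
\]
should therefore heat the gas. Above $W$, the operator $\cK|D|^{-1}$ averages $\nu/|D|$ over planes. It is small by the velocity averaging mechanism of \cite{GLPS}, except in a thin cone around $\R\xi$. Below $W$ we use a weight of order $n>5$. The infinite energy is thus converted into a singularity $W^{n-m}=|\xi|^{-\alpha}$ at $\xi=0$, with $\alpha$ slightly larger than $(5-m)/(1-\gamma)$.

\emph{(ii) The Gaussian part.} Since $\bP\Gamma=0$, equation \eqref{h-eq} tolerates such a source when $\alpha<2$, as the Navier--Stokes equations do in the spaces of \cite{LS}. This is the condition $m>3+2\gamma$.

\emph{(iii) Collisions within the tail.} For $m<3$, the frequency $\Lambda g$ is much larger than $\nu$ at high speed. However, two localized beams with different velocities overlap only briefly. We capture this by a bilinear estimate of Bourgain type \cite{Bou}; see \cite{CDP} for space-time bilinear estimates near vacuum. If $\gamma<-2$, a beam keeps colliding with itself while it spreads, an effect studied near vacuum in \cite{Li}. At speed $V$ it undergoes about $V^{-m}\int_1^{V^{-\gamma}}t^{-3-\gamma}\dd t$ such collisions before the background scatters it. This leads to the condition $m>\gamma(\gamma+2)$.

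\subsection{Notation}
\begin{itemize}
\item $\br v=(1+|v|^2)^{1/2}$ and $a_\pm=\max\{\pm a,0\}$. Implicit constants depend on the kernel and on the fixed parameters, but never on $t,\tau,\xi,v$.
\item Functions of $t$ are extended by zero to $t<0$. The Fourier transform in $x$ is $\hat g(t,\xi,v)$, and that in $(t,x)$ is $\tilde g(\tau,\xi,v)$. We write $\|\cdot\|_q$ for the norm of $L^q(\R_\tau)$.
\item $\br{\cdot,\cdot}$ and $|\cdot|_2$ are the inner product and norm of $L^2_v$, and $|u|_\nu=|\nu^{1/2}u|_2$.
\item $\omega(\xi)=|\xi|^2/(1+|\xi|^2)$ and $Z_a(\xi)=\br\xi^{-4}\max\{1,|\xi|^{-a}\}$.
\item $\cR S(t,x,v)=\int_0^te^{-\nu(v)(t-t')}S(t',x-(t-t')v,v)\dd t'$, so that $\widetilde{\cR S}=\tilde S/D$.
\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:pre} contains bounds on the collision operators and a resolvent estimate. Section~\ref{sec:est} carries out steps (i)--(iii). In Section~\ref{sec:proof} we construct the solution and prove its decay. Nonnegativity and assertions (i) and (ii) of Theorem~\ref{thm} are proved in the appendix.

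\section{Preliminaries}\label{sec:pre}

We use Carleman's representation (see \cite{Vil}). For $\Theta\ge0$ and $\gamma'\in\R$,
\begin{equation}\label{Carl}
\int_{\R^3\times\mathbb S^2}|v-v_*|^{\gamma'}b\,\Theta(v',v_*')\dd\sigma\dd v_*
=4\int_{\R^3}\frac1r\int_{z\perp(v-y)}\varrho^{\gamma'-1}b\,\Theta(v+z,y)\dd z\dd y .
\end{equation}
Here $r=|v-y|$, $\varrho=|v+z-y|=(r^2+|z|^2)^{1/2}$ and $\cos(\theta/2)=r/\varrho$. In polar coordinates on the plane, $\dd z=\varrho\dd\varrho\dd\varphi$ with $\varrho>r$. Since $b$ is even, the two arguments of $\Theta$ may be exchanged.

\subsection{Linear analysis}
The first lemma is a Povzner-type bound; compare \cite{GMM,Cao}. We need its exact range of exponents.

\begin{lemma}\label{lem:gain}
(i) If $a>1+\gamma$ and $\delta>0$, then $Q^+(\mu^\delta,\br\cdot^{-a})\lesssim\br v^{\gamma-a}$.

(ii) Let $a>5+\gamma$, and let $\psi>0$ be locally bounded with $|v|^a\psi(v)\to1$ as $|v|\to\infty$. Then $\limsup_{|v|\to\infty}\cK\psi/(\nu\psi)\le\kappa_a<1$.
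\end{lemma}

\begin{proof}
We have $\br{v+z}^{-a}\lesssim\br y^{|a|}\br\varrho^{-a}$. By \eqref{Carl},
\[
Q^+(\mu^\delta,\br\cdot^{-a})\lesssim\int\mu^{\delta/2}(y)\,j(|v-y|)\dd y,\qquad j(r)=\frac1r\int_r^\infty\varrho^\gamma\br\varrho^{-a}\dd\varrho .
\]
The function $j(|\cdot|)$ is locally integrable on $\R^3$ because $\gamma>-3$, and $j(r)\lesssim r^{\gamma-a}$ for $r\ge1$. This proves (i).

By (i), the region $|y|>N$ contributes at most $Ce^{-N^2/4}\br v^{\gamma-a}$ to $\cK\psi$. For $|y|\le N$ and $|v|\to\infty$, we have $r/|v|\to1$ and $\varrho^a\psi(v+z)\to1$ uniformly. With $c=r/\varrho=\cos(\theta/2)$,
\[
\frac8r\int_{z\perp(v-y)}\varrho^{\gamma-1-a}b\dd z=16\pi r^{\gamma-a}\int_0^1b\,c^{a-\gamma-2}\dd c=\kappa_ar^{\gamma-a}.
\]
As $\nu/|v|^\gamma\to1$, letting $N\to\infty$ gives the bound in (ii). Finally, $\kappa_a$ is strictly decreasing in $a$, and $\kappa_{5+\gamma}=\int b\,(1+\cos\theta)\dd\sigma=1$.
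\end{proof}

It is classical \cite{Gla,Guo03} that $K$ is bounded on $L^2_v$, that $L$ is self-adjoint, and that
\begin{equation}\label{coer}
\br{Lu,u}\gtrsim|\bP^\perp u|_\nu^2 .
\end{equation}
We use the following form of the standard splitting of $K$.

\begin{lemma}\label{lem:K}
Let $\ell>0$. Then $K=K^s+K^c$, where $K^c$ has a bounded, compactly supported kernel, and the kernel of $K^s$ satisfies $\int|k^s(v,u)|\br u^{-\ell}\dd u\le\frac12\nu(v)\br v^{-\ell}$.
\end{lemma}

\begin{proof}
We have
\[
Kh=2\int|v-v_*|^\gamma b\,\mu^{\frac12}(v_*)\mu^{\frac12}(v_*')h(v')\dd\sigma\dd v_*-\mu^{\frac12}\Lambda(\mu^{\frac12}h).
\]
By \eqref{Carl} with $v'=y$, and since $\varrho^2\ge r|z|$, its kernel obeys $|k(v,u)|\lesssim|v-u|^{(\gamma-3)/2}+|v-u|^\gamma$. This is locally integrable. Next, $\br v\le\br{v'}\br{v_*'}$ and $\int_{\mathbb S^2}\mu^{1/4}(v_*')\dd\sigma\lesssim\br{v-v_*}^{-2}$. Hence
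\begin{equation}\label{kint}
\int|k(v,u)|\br u^{-l}\dd u\lesssim\br v^{\gamma-2-l}\qquad\text{for each }l\ge0 .
\end{equation}
Let $k^c$ be the restriction of $k$ to $\{|v|\le R_1,\ |u|\le R_2,\ |v-u|\ge1/R_2\}$. For large $R_1$, \eqref{kint} with $l=\ell$ gives the claim on $|v|>R_1$. On $|v|\le R_1$ it follows, for large $R_2$, from \eqref{kint} with $l=0$ and from the bound on $k$.
\end{proof}

Let $d(\tau,\xi)$ be the distance from $-\tau$ to the five eigenvalues of $\bP(v\cdot\xi)\bP$ on $\mathcal N$, and set $\Omega=(\omega+d)^{-1}$. For $2\le q<\infty$, with conjugate exponent $q'$,
\begin{equation}\label{Omega}
\|\Omega\|_\infty\le\omega^{-1},\qquad\|\Omega\|_{q'}\lesssim\omega^{-1/q}.
\end{equation}

\begin{lemma}\label{lem:res}
Let $\lambda>0$, $\xi\ne0$, and $G,H\in L^2_v$ with $\bP H=0$. Put $\mathsf G=|\nu^{-1/2}G|_2$ and $\mathsf H=|\nu^{-1/2}H|_2$. Then $u=(\lambda+\ii\tau+\ii v\cdot\xi+L)^{-1}(G+H)$ satisfies, uniformly in $\lambda$,
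\begin{equation}\label{res}
|u|_\nu\lesssim\mathsf G+\mathsf H+\Omega\,(\mathsf G+\omega^{\frac12}\mathsf H).
\end{equation}
\end{lemma}

\begin{proof}
We use a compensating function in the sense of Kawashima \cite{Kaw}, obtained by truncating the mixed term of \cite{MN}. Let $e=\xi/|\xi|$, and let $\Pi$ be the orthogonal projection onto the polynomials of degree at most $3$ times $\mu^{1/2}$. The operator $\Sigma=\Pi(e\cdot\nabla_v)\Pi$ is skew-adjoint and of finite rank. For $w\in\mathcal N$,
\[
\operatorname{Re}\br{\Sigma((v\cdot e)w),w}=\operatorname{Re}\br{e\cdot\nabla_v((v\cdot e)w),w}=\tfrac12|w|_2^2 .
\]
Write $u^\perp=\bP^\perp u$. It follows that
\[
\operatorname{Re}\br{\Sigma((v\cdot e)u),u}\ge\tfrac12|\bP u|_2^2-C|u|_\nu|u^\perp|_\nu,
\qquad|\br{Lu,\Sigma u}|\lesssim|u|_\nu|u^\perp|_\nu,
\]
where the second bound uses \eqref{kint}.

For small $\delta>0$, the operator $J=I-\ii\delta|\xi|\br\xi^{-2}\Sigma$ is self-adjoint and positive. Pair the equation for $u$ with $Ju$ and take real parts. Using \eqref{coer} and $|\xi|\br\xi^{-2}\le\omega^{1/2}$, and fixing $\delta$ small, we get
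\[
|u^\perp|_\nu^2+\omega|u|_\nu^2\lesssim\mathsf G|u|_\nu+\mathsf H\big(|u^\perp|_\nu+\omega^{\frac12}|u|_\nu\big).
\]
Therefore
\begin{equation}\label{res1}
\omega|u|_\nu\lesssim\mathsf G+\omega^{\frac12}\mathsf H,
\end{equation}
which proves \eqref{res} for $|\xi|\ge1$.

Let $|\xi|\le1$. Pairing the equation with $u^\perp$ gives
\begin{equation}\label{res2}
|u^\perp|_\nu\lesssim|\xi||\bP u|_2+\mathsf G+\mathsf H.
\end{equation}
Applying $\bP$ to the equation gives $(\lambda+\ii\tau+\ii\bP(v\cdot\xi)\bP)\bP u=\bP G-\ii\bP((v\cdot\xi)u^\perp)$. By \eqref{res2} and \eqref{res1},
\[
d\,|\bP u|_2\lesssim\mathsf G+|\xi|\mathsf H+|\xi|^2|\bP u|_2\lesssim\mathsf G+\omega^{\frac12}\mathsf H .
\]
Adding \eqref{res1}, we find $|\bP u|_2\lesssim\Omega(\mathsf G+\omega^{1/2}\mathsf H)$. Together with \eqref{res2}, this is \eqref{res}.
\end{proof}

\subsection{Nonlinear analysis}

\begin{lemma}\label{lem:poly}
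Let $\gamma'>-3$ and $a_1,a_2>3+\gamma'$, with $a_2\ne3$. Then both
\[
\int_{|v'|\ge|v_*'|}|v-v_*|^{\gamma'}b\,\br{v'}^{-a_1}\br{v_*'}^{-a_2}\dd\sigma\dd v_*
\qquad\text{and}\qquad
\br v^{-a_1}\int|v-v_*|^{\gamma'}\br{v_*}^{-a_2}\dd v_*
\]
are bounded by $C\br v^{3+\gamma'-a_1-\min\{a_2,3\}}$.
\end{lemma}

\begin{proof}
For the second expression, split the integral into $\br{v_*}<\br v/2$, $\br{v_*}>2\br v$ and the remaining region.

In the first, $|v'|\ge|v|/\sqrt2$ and $|v'|\ge\varrho/2$. So by \eqref{Carl} it is at most
\[
C\int_0^\infty\varrho^{\gamma'}(\br v+\varrho)^{-a_1}I(\varrho)\dd\varrho,\qquad
I(\varrho)=\int_{|y-v|\le\varrho}\frac{\br y^{-a_2}}{|v-y|}\dd y .
\]
The region $\br y\ge\br v/2$ contributes at most $C\varrho^2\br v^{-a_2}$ to $I$. In its complement $\varrho\ge|v-y|\ge\br v/2$, and the contribution is at most $C\br v^{2-\min\{a_2,3\}}$. Hence $I(\varrho)\lesssim\varrho^2\br v^{-\min\{a_2,3\}}$, and it remains to integrate in $\varrho$.
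\end{proof}

\begin{lemma}\label{lem:Z}
If $0\le a\le a'$, then
\[
Z_a(\eta)Z_{a'}(\xi-\eta)\lesssim Z_a(\xi)\big(Z_{a'}(\eta)+Z_{a'}(\xi-\eta)\big).
\]
In particular, $Z_a*Z_{a'}\lesssim Z_a$ if also $a'<3$. If $a<2$, the integrals of $Z_a$ over affine planes are uniformly bounded.
\end{lemma}

\begin{proof}
If $|\eta|\ge|\xi|/2$, then $Z_a(\eta)\lesssim Z_a(\xi)$. Otherwise $Z_{a'}(\xi-\eta)\lesssim Z_{a'}(\xi)$, and $Z_a(\eta)Z_{a'}(\xi)\le Z_{a'}(\eta)Z_a(\xi)$ because $Z_{a'}/Z_a$ is radially nonincreasing. The integral of $Z_a$ over a plane is largest when the plane contains the origin, and it is then finite for $a<2$.
\end{proof}

\section{Estimates in space-time frequency}\label{sec:est}

Let $\varkappa=\gamma_-(2+\gamma)_-$, and note that
\begin{equation}\label{mstar}
m_*\ge\max\{1+\gamma_+,\ 3+\gamma,\ 3+2\gamma,\ \varkappa+(2+\gamma)_+\}.
\end{equation}
We call $(m,n,s,\ell,p)$ \emph{admissible} if
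\begin{equation}\label{adm}
\begin{gathered}
m_*<m\le5<n,\qquad\alpha:=\frac{n-m}{1-\gamma}<s<2,\qquad\ell\ge3,\\
0<\frac{18}p<\min\{m-\varkappa-(2+\gamma)_+,\ 3+\gamma,\ 1-\gamma\}.
\end{gathered}
\end{equation}
By \eqref{mstar}, every $m\in(m_*,5]$ belongs to an admissible set. In this section we fix one. We also fix any $M$ so large that, for some $\kappa<1$,
\begin{equation}\label{M}
\chi\cK\psi\le\kappa\nu\psi\qquad\text{for }\psi=\nu^{-1}\br v^{-n},\ \br v^{-7},\ \br v^{-8}.
\end{equation}
This is possible by Lemma~\ref{lem:gain}(ii).

The majorant for the tail is
\[
\phi(\xi,v)=Z_0(\xi)\br v^{-m}+Z_\alpha(\xi)\br v^{-n},\qquad\text{where } Z_\alpha=W^{n-m}Z_0 .
\]
Below, suprema are taken over $\xi\ne0$ and $v\in\R^3$. The solution is measured by
\[
\|g\|_{\cX}=\sup\frac{\|D\tilde g\|_\infty+\|\hat g\|_{L^\infty_t}}{\phi},\qquad
\|h\|_{\cY}=\sup\ \br v^\ell\Big(\frac{\|\tilde h\|_1}{Z_s}+\frac{\|\tilde h\|_2}{Z_{s+1}}\Big).
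\]
These norms define Banach spaces of functions that vanish for $t<0$ and for which $\hat g,\hat h$ are continuous in $t\ge0$. Integration in $\xi$ gives
\begin{equation}\label{embed}
|g(t,x,v)|\lesssim\|g\|_{\cX}\br v^{-m},\qquad|h(t,x,v)|\lesssim\|h\|_{\cY}\br v^{-\ell}.
\end{equation}
The sources are measured by
\begin{gather*}
\|S\|_{\cS}=\sup\frac{\|\tilde S\|_\infty+\nu^{-1/p}\|\tilde S\|_p}{\phi},\\
\|G\|_{\mathcal G_a}=\sup\ \br v^{\ell+3}\frac{\|\tilde G\|_2+\|\tilde G\|_\infty}{Z_a},\qquad
\|H\|_{\mathcal H}=\sup\ \br v^\ell\frac{\|\tilde H\|_1+\|\tilde H\|_2}{\nu Z_s}.
\end{gather*}
All our sources are bounded in $t$ at fixed $(\xi,v)$. Since $m>3+\gamma$, the collision integrals that define them converge absolutely in $L^\infty_t$. The estimates below show that the transformed integrals converge absolutely as well. We may therefore exchange the Fourier transform with the velocity integrals.

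We often use two bounds:
\begin{align}
\|D^{-1}\|_q&\lesssim\nu^{1/q-1},&&1<q\le\infty,\label{Dq}\\
Q^+(\mu^{\frac12},\nu^{1/q-1}\phi)&\lesssim\nu^{1/q}\phi,&&1<q\le\infty.\label{Qq}
\end{align}
The second follows from Lemma~\ref{lem:gain}(i), because $m>1+\gamma_+$.

\subsection{The tail}
The next lemma takes the place of absorption when $m\le5$.

\begin{lemma}\label{lem:super}
There is a function $\Phi(\xi,v)$ with $\phi\le\Phi\le C\phi$ such that, for all $\tau$, $\xi\neq0$ and $v$,
\[
\chi\cK\big(\Phi/|D|\big)\le\Phi-\tfrac12\phi .
\]
\end{lemma}

\begin{proof}
Fix $\tau$ and $\xi$. Write $T\psi=\chi\cK(\psi/|D|)$ and $w=\br v^{-m}$. Since $|D|\ge\nu$ and $m>1$, Lemma~\ref{lem:gain}(i) and \eqref{M} give
\begin{equation}\label{T0}
Tw\le C_0w,\qquad T\br\cdot^{-n}\le\kappa\br v^{-n}.
\end{equation}

\emph{Step 1. Reduction to discs.} Let $N\ge1$, $|v|\ge4N$ and $E\subset\R^3$. We claim that
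\begin{equation}\label{disc}
\frac{T(\mathbf 1_Ew)(v)}{w(v)}\le CN^{1-m}+\frac C{|v|^2}\sup_{|y|\le N}\int_{\substack{z\perp(v-y)\\|z|\le N|v|}}\Big(\mathbf 1_E\frac\nu{|D|}\Big)(v+z)\dd z .
\end{equation}
Apply \eqref{Carl}. By Lemma~\ref{lem:gain}(i), the region $|y|>N$ contributes at most $Ce^{-N^2/4}w$. For $|y|\le N$ we have $r\sim|v|$ and $|v+z|\sim\varrho\ge r$. The integrand is then at most
\[
C\mu(y)\,|v|^{-1}\varrho^{-1-m}\,\big(\mathbf 1_E\,\nu/|D|\big)(v+z).
\]
The part $|z|>N|v|$ contributes at most $CN^{1-m}w$, and the rest gives the last term of \eqref{disc}.

\emph{Step 2. A thin cone.} For $0<\delta<1$ let $\mathcal C=\{v:\operatorname{dist}(v,\R\xi)\le\delta|v|\}$.

First take $E=\mathcal C$. Choose a unit vector $e$ orthogonal to both $\xi$ and $v-y$. If $v+z\in\mathcal C$ and $|z|\le N|v|$, then $|(v+z)\cdot e|\le2\delta N|v|$. So $z$ lies in a strip, and the last term of \eqref{disc} is at most $C\delta N^2$.

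Next take $E=\R^3$. Suppose that $v\notin\mathcal C$ and $|v|\ge AW$, where $A\ge4N/\delta$. Then $\operatorname{dist}(v-y,\R\xi)\ge\delta|v-y|/2$. Hence the projection of $\xi$ on the plane $(v-y)^\perp$ has length at least $\delta|\xi|/2$. On the disc,
\[
\frac\nu{|D|}(v+z)\le C_N|v|^{\gamma/2}\,|\tau+(v+z)\cdot\xi|^{-1/2}.
\]
We integrate first in the direction of the projection. Since $W^{1-\gamma}|\xi|\ge1$, the last term of \eqref{disc} is at most
\[
C_N\big(\delta|\xi||v|^{1-\gamma}\big)^{-1/2}\le C_N\big(\delta A^{1-\gamma}\big)^{-1/2}.
\]
Choose $N$ large, then $\delta$ small, then $A$ large, independently of $(\tau,\xi)$. Using also \eqref{T0} for $v\in\mathcal C$, we obtain
\begin{equation}\label{T1}
C_0T(\mathbf 1_{\mathcal C}w)\le\tfrac14w,\qquad Tw\le\big(\tfrac14+C_0\mathbf 1_{\mathcal C}\big)w\qquad\text{for }|v|\ge AW .
\end{equation}

\emph{Step 3. The supersolution.} Let $\Psi=(1+C_0\mathbf 1_{\mathcal C})w$. For $|v|\ge AW$, \eqref{T1} gives $T\Psi\le\Psi-\frac12w$. For $|v|<AW$, \eqref{T0} gives $T\Psi\le C_0(1+C_0)w\le C_1W^{n-m}\br v^{-n}$. Thus, for all $v$,
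\[
T\Psi\le\Psi-\tfrac12w+C_1W^{n-m}\br v^{-n}.
\]
By the second bound in \eqref{T0}, the function
\[
\Phi=Z_0\Big(\Psi+\frac{C_1+1}{1-\kappa}W^{n-m}\br v^{-n}\Big)
\]
has the required properties.
\end{proof}

\begin{proposition}\label{prop:g}
Let $[f_0]_m$ and $\|S\|_{\cS}$ be finite, and put $g^0=e^{-\nu t}f_0(x-tv,v)$. The equation $g=g^0+\cR(\chi\cK g+S)$ has exactly one solution in $\cX$. It is given by
\begin{equation}\label{series}
g=\sum_{k\ge0}(\cR\chi\cK)^k(g^0+\cR S),
\end{equation}
and it satisfies $\|g\|_{\cX}\lesssim[f_0]_m+\|S\|_{\cS}$.
\end{proposition}

\begin{proof}
Since $D\tilde g^0=\hat f_0$, we have $\|g^0\|_{\cX}\le2[f_0]_m$. By \eqref{Dq},
\[
\|\widehat{\cR S}\|_{L^\infty_t}\le\|\tilde S/D\|_1\lesssim\nu^{-1/p}\|\tilde S\|_p,
\]
so $\|\cR S\|_{\cX}\lesssim\|S\|_{\cS}$.

Put $\|g\|_*=\sup\|D\tilde g\|_\infty/\Phi\le\|g\|_{\cX}$. Lemma~\ref{lem:super} shows that $\|\cR\chi\cK g\|_*\le(1-c)\|g\|_*$ for some $c>0$. By \eqref{Dq} and \eqref{Qq},
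\[
\|\cR\chi\cK g\|_{\cX}\lesssim\|\chi\cK g\|_{\cS}\lesssim\|g\|_* .
\]
Hence $(\cR\chi\cK)^k$ has norm $O((1-c)^k)$ on $\cX$, which proves all the assertions.
\end{proof}

We now bound the source that the tail creates in \eqref{h-eq}.

\begin{lemma}\label{lem:A}
For $2\le q\le\infty$ we have $\|\Lambda\tilde g\|_q\lesssim\br v^CZ_\alpha\|g\|_{\cX}$. Consequently $\|\mathcal Ag\|_{\mathcal G_\alpha}\lesssim\|g\|_{\cX}$.
\end{lemma}

\begin{proof}
Let $\|g\|_{\cX}=1$. Choose $q_0\in(1,2)$ so close to $1$ that $m+\gamma(1-1/q_0)>3+\gamma$. For the exponent $q_0$, the bound follows from \eqref{Dq} and $\phi\le2Z_\alpha\br v^{-m}$. By interpolation, it remains to treat $q=\infty$, that is, to bound
\[
\int|v-v_*|^\gamma\frac{\phi(\xi,v_*)}{|D(\tau,\xi,v_*)|}\dd v_* .
\]
On $|v_*|\le2\br vW$ we use $|D|\ge\nu$ and $\phi(\xi,v_*)\lesssim\br v^{n-m}Z_\alpha\br{v_*}^{-n}$. Since $n>3$, this region contributes at most $C\br v^CZ_\alpha$.

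On the complement, $|v-v_*|\sim|v_*|$ and $\phi(\xi,v_*)\lesssim Z_0\br{v_*}^{-m}$. As $m>2+\gamma$, there is $\vartheta\in(0,1)$ with $(1-\gamma)\vartheta>3-m$. We use $\nu/|D|\le\nu^\vartheta|\tau+v_*\cdot\xi|^{-\vartheta}$. A dyadic shell $|v_*|\sim V\ge W$ then contributes at most
\[
CZ_0V^{3-m}\big(V^{1-\gamma}|\xi|\big)^{-\vartheta}\le CZ_0V^{3-m}(W/V)^{(1-\gamma)\vartheta}.
\]
The sum over the shells is at most $CZ_0W^{3-m}\le CZ_\alpha$.

This controls the term $\mu^{1/2}\Lambda g$ of $\mathcal Ag$. The other term is supported in $|v|\le M$, and it is controlled by \eqref{Dq} and \eqref{Qq} with $q=2,\infty$.
\end{proof}

\subsection{The Gaussian part}

\begin{proposition}\label{prop:h}
Let $0\le a<s$ and $\bP H=0$. The solution of $(\partial_t+v\cdot\nabla_x+L)h=G+H$, $h|_{t=0}=0$, satisfies
\[
\|h\|_{\cY}\lesssim\|G\|_{\mathcal G_a}+\|H\|_{\mathcal H}.
\]
\end{proposition}

\begin{proof}
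Let the right-hand side equal $1$, and fix $\xi\ne0$. Since $\ell\ge3$, the sources $\hat G,\hat H$ belong to $L^2_tL^2_v$. The operator $-(\ii v\cdot\xi+L)$ generates a contraction semigroup on $L^2_v$, which defines $\hat h$.

Let $\mathsf G(\tau)=|\nu^{-1/2}\tilde G|_2$ and $\mathsf H(\tau)=|\nu^{-1/2}\tilde H|_2$. Minkowski's inequality gives
\[
\|\mathsf G\|_q\lesssim Z_a\quad(2\le q\le\infty),\qquad\|\mathsf H\|_2\lesssim Z_s .
\]
Apply Lemma~\ref{lem:res} to the Laplace transform of $\hat h$. By Plancherel's theorem, $\nu^{1/2}e^{-\lambda t}\hat h$ stays bounded in $L^2_tL^2_v$ as $\lambda\downarrow0$. So $\nu^{1/2}\hat h\in L^2_tL^2_v$, and in the limit \eqref{res} holds for $u=\tilde h(\tau)$ and almost every $\tau$.

Write $\mathsf h(\tau)=|\tilde h(\tau)|_\nu$, and choose $2\le q<\infty$ with $2/q\le s-a$. By \eqref{Omega},
\[
\|\mathsf h\|_2\lesssim\|\mathsf G\|_2+\omega^{-\frac12}\big(\|\mathsf G\|_\infty+\|\mathsf H\|_2\big)\lesssim Z_{s+1}.
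\]
For $v$ in a bounded set, $D^{-1}$ is bounded in $L^2_\tau\cap L^\infty_\tau$. For such $v$,
\[
\|\mathsf h/D\|_1\lesssim\|\mathsf G\|_2+\omega^{-1/q}\|\mathsf G\|_q+\|\mathsf H\|_2\lesssim Z_s .
\]

Now use Lemma~\ref{lem:K}, and put $h^0=\cR(K^ch+G+H)$. We have $|K^c\tilde h|\lesssim\mathsf h\,\mathbf 1_{|v|\le R_1}$, together with
\[
\|\tilde G/D\|_1+\|\tilde G/D\|_2\lesssim\br v^3\|\tilde G\|_2,\qquad|\tilde H/D|\le|\tilde H|/\nu .
\]
Hence $\|h^0\|_{\cY}\lesssim1$. The operator $\cR K^s$ has norm at most $\frac12$ on $\cY$, so $\bar h=\sum_k(\cR K^s)^kh^0$ satisfies $\|\bar h\|_{\cY}\lesssim1$.

Both $h$ and $\bar h$ solve $h=h^0+\cR K^sh$. At fixed $\xi$ this is a Volterra equation in $L^2_v$ with $K^s$ bounded. Therefore $h=\bar h$.
\end{proof}

\subsection{Nonlinear terms}

\begin{lemma}\label{lem:gg}
We have $\|Q(g_1,g_2)\|_{\cS}\lesssim\|g_1\|_{\cX}\|g_2\|_{\cX}$.
\end{lemma}

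\begin{proof}
Let both norms equal $1$. Put
\[
\varepsilon=1/p,\qquad\vartheta=\min\{1,3+\gamma\}-3\varepsilon\in(0,1),\qquad q\in\{p,\infty\}.
\]

\emph{Step 1. Two fixed velocities.} For $w_1\ne w_2$, let $X(t,x)=g_1(t,x,w_1)g_2(t,x,w_2)$ and $\nu_j=\nu(w_j)$. Then
\[
|\tilde X(\tau,\xi)|\lesssim\int_{\R^3}\phi(\eta,w_1)\phi(\xi-\eta,w_2)\int_\R\frac{\dd\tau'}{|D_1||D_2|}\dd\eta,
\]
where $D_1=D(\tau',\eta,w_1)$ and $D_2=D(\tau-\tau',\xi-\eta,w_2)$. The sum $D_1+D_2$ does not depend on $\tau'$. Where $|D_1|\le|D_2|$, we have $|D_1||D_2|\gtrsim|D_1|^{1+\varepsilon}|D_1+D_2|^{1-\varepsilon}$, and symmetrically in the other case. Thus
\[
\int_\R\frac{\dd\tau'}{|D_1||D_2|}\lesssim\br{w_1}^{3\varepsilon}\br{w_2}^{3\varepsilon}\,k\big(\tau+w_2\cdot\xi+(w_1-w_2)\cdot\eta\big),\qquad
k(\tau)=(\nu_1+\nu_2+|\tau|)^{\varepsilon-1}.
\]
By Lemma~\ref{lem:Z},
\[
\phi(\eta,w_1)\phi(\xi-\eta,w_2)\lesssim\Xi\,\big(Z_\alpha(\eta)+Z_\alpha(\xi-\eta)\big),\qquad
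\Xi=\frac{Z_0(\xi)}{\br{w_1}^m\br{w_2}^m}+\frac{Z_\alpha(\xi)}{\br{w_1}^n\br{w_2}^n}.
\]

Let $\mathfrak z$ be the density of the image of the measure $(Z_\alpha(\eta)+Z_\alpha(\xi-\eta))\dd\eta$ under the map $\eta\mapsto(w_2-w_1)\cdot\eta$. The integral in $\eta$ is then bounded by a translate of $k*\mathfrak z$. Since $\alpha<2$, Lemma~\ref{lem:Z} gives $\|\mathfrak z\|_1\lesssim1$ and $\|\mathfrak z\|_\infty\lesssim|w_1-w_2|^{-1}$. Hence
\[
\|\mathfrak z\|_{1/(1-\vartheta)}\lesssim|w_1-w_2|^{-\vartheta}.
\]
The number $e_q=1-\varepsilon-\vartheta-1/q$ satisfies $\varepsilon\le e_q\le(2+\gamma)_-+2\varepsilon$. Therefore
\[
\|k\|_{1/(\vartheta+1/q)}\lesssim(\nu_1+\nu_2)^{-e_q}\lesssim\min_{j}\br{w_j}^{\varkappa+6\varepsilon}.
\]
Young's inequality now yields
\begin{equation}\label{trans}
\|\tilde X(\cdot,\xi)\|_q\lesssim|w_1-w_2|^{-\vartheta}\br{w_1}^{3\varepsilon}\br{w_2}^{3\varepsilon}\min_j\br{w_j}^{\varkappa+6\varepsilon}\ \Xi .
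\end{equation}

\emph{Step 2. The velocity integrals.} In the gain term $\{w_1,w_2\}=\{v',v_*'\}$, and in the loss terms $\{w_1,w_2\}=\{v,v_*\}$. In both cases $|w_1-w_2|=|v-v_*|$. For $a\in\{m,n\}$ set
\[
\gamma'=\gamma-\vartheta,\qquad a_1=a-3\varepsilon,\qquad a_2=(2+\gamma)_++9\varepsilon .
\]
By \eqref{adm},
\[
3+\gamma'=(2+\gamma)_++3\varepsilon<a_2<3,\qquad a_2\le a-\varkappa-9\varepsilon<a_1.
\]
Multiply \eqref{trans} by $|v-v_*|^\gamma$. Apart from its factor $Z_0(\xi)$ or $Z_\alpha(\xi)$, the term with exponent $a$ is at most
\[
C|v-v_*|^{\gamma'}\br{w}^{-a_1}\br{w_*}^{-a_2},
\]
for either ordering $(w,w_*)$ of the pair. In the gain term we let $w$ be the faster velocity, and in the loss terms we take $w=v$. Lemma~\ref{lem:poly} bounds the integrals by
\[
C\br v^{3+\gamma'-a_1-a_2}=C\br v^{-a-3\varepsilon}\lesssim\nu^{1/q}\br v^{-a}.
\]
So $\|\widetilde{Q(g_1,g_2)}\|_q\lesssim\nu^{1/q}\phi$ for $q=p,\infty$.
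\end{proof}

\begin{lemma}\label{lem:gh}
We have $\|Q(g,\mu^{1/2}h)\|_{\cS}\lesssim\|g\|_{\cX}\|h\|_{\cY}$ and $\|\Gamma(h_1,h_2)\|_{\mathcal H}\lesssim\|h_1\|_{\cY}\|h_2\|_{\cY}$.
\end{lemma}

\begin{proof}
Let the norms on the right equal $1$, and let $q\in\{p,\infty\}$. By Young's inequality in $\tau$, \eqref{Dq} and Lemma~\ref{lem:Z},
\[
\big\|\widetilde{g(w_1)h(w_2)}\big\|_q\lesssim\nu(w_1)^{1/q-1}\big(\phi(\cdot,w_1)*Z_s\big)(\xi)\lesssim\nu(w_1)^{1/q-1}\phi(\xi,w_1).
\]
Using \eqref{Qq} and $\Lambda\mu^{1/2}\lesssim\nu$, we see that the transforms of $Q^+(g,\mu^{1/2}h)$ and $g\Lambda(\mu^{1/2}h)$ are $O(\nu^{1/q}\phi)$ in $L^q_\tau$. By Lemma~\ref{lem:A}, the transform of $\mu^{1/2}h\Lambda g$ has norm at most $C\mu^{1/4}Z_\alpha*Z_s\lesssim\mu^{1/4}Z_\alpha$. This proves the first bound.

For $q=1,2$, the same argument and the condition $s+1<3$ give
\[
\big\|\widetilde{h_1(w_1)h_2(w_2)}\big\|_q\lesssim\br{w_1}^{-\ell}\br{w_2}^{-\ell}\,Z_s*Z_{s+1}\lesssim\br{w_1}^{-\ell}\br{w_2}^{-\ell}Z_s .
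\]
Each term of $\Gamma$ integrates such a product against $|v-v_*|^\gamma b\,\mu^{1/2}(v_*)$, with $\br{w_1}\br{w_2}\ge\br v$. The second bound follows.
\end{proof}

\section{Global existence and time decay}\label{sec:proof}

Let $m$ be as in Theorem~\ref{thm}, and choose $n$ and $s$ as in \eqref{adm}. Take $0<\beta\le\frac12$ so small that
\[
m-3\beta>m_*,\qquad n-3\beta>5,\qquad s+3\beta<2 .
\]
For large $p\ge1/\beta$, the three sets
\begin{gather*}
\mathfrak a=(m,n,s,6,p),\qquad\mathfrak a'=(m-\beta\gamma_-,\,n-\beta\gamma_-,\,s+3\beta,\,3,\,p),\\
\mathfrak a''=(m-3\beta,\,n-3\beta,\,s,\,6,\,p)
\end{gather*}
are admissible. We fix one $M$ for which \eqref{M} holds for all three. For $U=(g,h)$ we write $\|U\|=\|g\|_{\cX}+\|h\|_{\cY}$, and primes indicate the parameter set. Then $\|U\|'\le\|U\|$ and $\|U\|''\le\|U\|$. Put $\epsilon=[f_0]_m$.

\subsection{Global existence}\label{sec:ex}
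Given $f_0,S,G,H$, let $g$ be the solution in Proposition~\ref{prop:g}. Let $h$ be the solution in Proposition~\ref{prop:h} with source $\mathcal Ag+G+H$. Denote the pair $(g,h)$ by $\mathcal L(f_0,S,G,H)$. By these propositions and Lemma~\ref{lem:A}, for $0\le a<s$,
\begin{equation}\label{lin}
\|\mathcal L(f_0,S,G,H)\|\lesssim[f_0]_m+\|S\|_{\cS}+\|G\|_{\mathcal G_a}+\|H\|_{\mathcal H}.
\end{equation}
The system \eqref{g-eq}--\eqref{h-eq} becomes
\begin{equation}\label{fix}
U=\mathcal L(f_0,0,0,0)+\mathcal B(U,U),
\end{equation}
where
\[
\mathcal B(U_1,U_2)=\mathcal L\big(0,\ Q(g_1,g_2)+2Q(g_1,\mu^{\frac12}h_2),\ 0,\ \Gamma(h_1,h_2)\big).
\]
Lemmas~\ref{lem:gg} and \ref{lem:gh} give
\begin{equation}\label{bil}
\|\mathcal B(U_1,U_2)\|\lesssim\|U_1\|\|U_2\| .
\end{equation}
The operators $\mathcal L$ and $\mathcal B$ are the same for all three parameter sets. The estimates \eqref{lin} and \eqref{bil} hold for each of them.

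For small $\epsilon_0$, the right-hand side of \eqref{fix} is therefore a contraction on a ball of radius $C\epsilon_0$, in each of the three norms. The Picard iterates $U_j$ starting from $U_0=0$ converge to a solution $U$, and
\begin{equation}\label{small}
\sup_j\|U_j\|+\|U\|\lesssim\epsilon .
\end{equation}
The solution is real. It depends on $f_0$ in a Lipschitz way, both from $[\,\cdot\,]_m$ to $\|\cdot\|$ and from $[\,\cdot\,]_{m-3\beta}$ to $\|\cdot\|''$.

By \eqref{embed}, all collision integrals converge absolutely in physical space. Hence $F=\mu+g+\mu^{1/2}h$ is a global mild solution of \eqref{BE}, and
\begin{equation}\label{bound}
|F-\mu|\lesssim\epsilon\br v^{-m}.
\end{equation}

\subsection{Time decay}\label{sec:decay}

\begin{lemma}\label{lem:decay}
For $0<\lambda\le1$ we have $\|(1-e^{-\lambda t})U\|'\lesssim\lambda^\beta\epsilon$.
\end{lemma}

\begin{proof}
Put $(g_\lambda,h_\lambda)=e^{-\lambda t}U$. On functions supported in $t\ge0$, multiplication by $e^{-\lambda t}$ acts on the transform as convolution with the Poisson kernel $P_\lambda(\tau)=\lambda/(\pi(\lambda^2+\tau^2))$.

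Let $S$ be the whole right-hand side of \eqref{g-eq}. Then $\|S\|_{\cS}\lesssim\epsilon$ and $(D+\lambda)\tilde g_\lambda=\hat f_0+P_\lambda*\tilde S$. Consequently
\[
|\tilde g_\lambda|\lesssim\frac{\epsilon\,\phi}{|D+\lambda|},\qquad\tilde h_\lambda=P_\lambda*\tilde h .
\]
In particular, $V=(1-e^{-\lambda t})U$ lies in $\cX\times\cY$. Multiplying \eqref{g-eq} and \eqref{h-eq} by $1-e^{-\lambda t}$, we find
\begin{equation}\label{V}
V=\mathcal L(0,\lambda g_\lambda,\lambda h_\lambda,0)+\mathcal B(V,U).
\end{equation}

Let $q\in\{p,\infty\}$. Since $1/q\le\beta\le1$,
\[
\nu^{-1/q}\|\lambda\tilde g_\lambda\|_q\lesssim\epsilon\,\lambda(\lambda+\nu)^{1/q-1}\nu^{-1/q}\phi\le\epsilon\,(\lambda/\nu)^\beta\phi\lesssim\epsilon\lambda^\beta\br v^{\beta\gamma_-}\phi .
\]
The majorant for $\mathfrak a'$ is exactly $\br v^{\beta\gamma_-}\phi$. So $\|\lambda g_\lambda\|_{\cS'}\lesssim\epsilon\lambda^\beta$.

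Next, $\lambda\|P_\lambda\|_\infty\lesssim1$ and $\lambda\|P_\lambda\|_2\lesssim\lambda^{1/2}$. As $\beta\le\frac12$,
\begin{align*}
\br v^6\|\lambda\tilde h_\lambda\|_\infty&\lesssim\epsilon\min\{Z_s,\lambda^{\frac12}Z_{s+1}\}\le\epsilon\lambda^\beta Z_{s+2\beta},\\
\br v^6\|\lambda\tilde h_\lambda\|_2&\lesssim\epsilon\lambda^{\frac12}Z_s\le\epsilon\lambda^\beta Z_{s+2\beta}.
\end{align*}
Thus $\|\lambda h_\lambda\|_{\mathcal G'_{s+2\beta}}\lesssim\epsilon\lambda^\beta$.

We apply \eqref{lin} and \eqref{bil} for the set $\mathfrak a'$ to \eqref{V}, with $a=s+2\beta<s+3\beta$. This gives $\|V\|'\lesssim\epsilon\lambda^\beta+\epsilon\|V\|'$. The last term is finite, and it is absorbed for small $\epsilon_0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm}.}
Existence and Lipschitz dependence were shown in Section~\ref{sec:ex}. For $t\ge1$, take $\lambda=1/t$ in Lemma~\ref{lem:decay}, and apply \eqref{embed} for the set $\mathfrak a'$ at time $t$. This gives
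\[
|F(t,x,v)-\mu(v)|\lesssim\epsilon\,t^{-\beta}\br v^{-m+\beta\gamma_-}.
\]
Together with \eqref{bound}, this is \eqref{main}. Nonnegativity and assertions (i) and (ii) are proved in the appendix. \qed

\section{Appendix}
We have $F_0\ge0$ and $Q^+(F,F)\ge-2Q^+(F_+,F_-)$. So along each line $x+tv$, the mild form of \eqref{BE} gives
\begin{equation}\label{neg}
F_-(t)\le\int_0^t\exp\Big(-\int_{t'}^t\Lambda F\Big)\,2Q^+(F_+,F_-)(t')\dd t' .
\end{equation}

\medskip
\noindent\textit{Step 1. The case $\gamma\le0$.}
Apply Lemma~\ref{lem:poly} with $\gamma'=\gamma$, $a_1=m$ and $a_2\in(3+\gamma,m]\setminus\{3\}$. It shows that $\Lambda$ maps $L^\infty_m$ boundedly to $L^\infty$, and that $Q^+$ and $Q$ are bounded bilinear maps on $L^\infty_m$. Gronwall's inequality for the difference of two solutions gives (i). Gronwall's inequality for \eqref{neg} gives $F_-=0$.

\medskip
\noindent\textit{Step 2. Truncated data for $\gamma>0$.}
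Let $f_0^R=\mathbf 1_{|v|\le R}f_0$. Then $\mu+f_0^R\ge0$ and $[f_0^R]_m\le\epsilon$. Let $F^R$ be the corresponding solution. Since $[f_0-f_0^R]_{m-3\beta}\le R^{-3\beta}\epsilon$, the Lipschitz dependence in $\|\cdot\|''$ shows that $F^R\to F$ uniformly.

Let $(g_j,h_j)$ be the Picard iterates for $f_0^R$, and put $A_j=\sup_t\|g_j(t)\|_{L^\infty_8}$. By \eqref{small}, $|g_j|\lesssim\epsilon\br v^{-m}$ and $|h_j|\lesssim\epsilon$. Lemma~\ref{lem:poly} with $(a_1,a_2)=(8,m)$ and Lemma~\ref{lem:gain}(i) give
\[
|Q(g_j,g_j)+2Q(g_j,\mu^{\frac12}h_j)|\le C\epsilon A_j\,\nu\br v^{-8}.
\]
By \eqref{M}, the operator $\cR\chi\cK$ has norm at most $\kappa$ on $L^\infty(0,\infty;L^\infty_8)$. So \eqref{series} yields
\[
A_{j+1}\le(1-\kappa)^{-1}\big(\|f_0^R\|_{L^\infty_8}+C\epsilon A_j\big).
\]
For small $\epsilon_0$, independent of $R$, the sequence $A_j$ is bounded. Hence $|F^R-\mu|\le C_R\br v^{-8}$, which proves (ii).

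\medskip
\noindent\textit{Step 3. Nonnegativity for $\gamma>0$.}
It suffices to show that $F^R\ge0$. Let $f=F^R-\mu$ and $Y(t)=\sup_{t'\le t}\|F^R_-(t')\|_{L^\infty_7}$, which is finite by Step 2. By \eqref{bound}, $\Lambda F^R\ge(1-C\epsilon)\nu$. Moreover,
\[
2Q^+(F^R_+,F^R_-)\le\cK F^R_-+2Q^+(|f|,F^R_-)\le\big((\kappa+C\epsilon)\nu+C_R\big)\br v^{-7}Y(t).
\]
For the first term we used \eqref{M} and Lemma~\ref{lem:gain}(i). For the second we used Lemma~\ref{lem:poly} twice: with $(a_1,a_2)=(7,m)$ where $F^R_-$ carries the faster velocity, and with $(a_1,a_2)=(8,7)$ where $f$ does. Now \eqref{neg} gives
\[
Y(t)\le\frac{\kappa+C\epsilon}{1-C\epsilon}\,Y(t)+C_R\int_0^tY(t')\dd t' .
\]
For small $\epsilon_0$ the first coefficient is less than $1$. Therefore $Y=0$. \qed

\end{document}
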